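\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\title[The maximum principle and John-Nirenberg]{The maximum principle and the John-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{John-Nirenberg, BMO, BMOA, Garsia norm, maximum principle}
\subjclass[2020]{30H35, 31A05}

\begin{document}

\begin{abstract}
We derive the strong John-Nirenberg inequality on the circle, and the
equivalence of the two Poisson kernel norms on BMO and on BMOA, from
one application of the maximum principle for harmonic functions. This
gives short proofs, with smaller constants, of three theorems of
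Knese.
\end{abstract}

\maketitle

\section{Introduction}

The mean oscillation of a function on the unit circle $\T$ can be
measured from any point $z$ of the unit disk $\D$. Let $ds$ be arc
length, let
\[
P_z(\zeta) = \frac{1-|z|^2}{2\pi|1-\bar{z}\zeta|^2}
\]
be the Poisson kernel, and identify $f\in L^1(\T)$ with its harmonic
extension $f(z)=\int_\T fP_z\,ds$. The two norms that concern us are
\[
\|f\|_{BMO_j} = \sup_{z\in\D}
\left(\int_\T |f-f(z)|^j P_z\,ds\right)^{1/j}, \qquad j=1,2.
\]
The second is known as the Garsia norm. It is a basic fact that the
two are equivalent, and that when they are finite $|f-f(z)|$ is
exponentially integrable against $P_z\,ds$, uniformly in $z$. The
latter statement is the strong John-Nirenberg inequality.

Several proofs are available. The classical one goes through averages
over intervals and an iterated Calder\'on-Zygmund decomposition; see
\cite{JN61} and Chapter VI of \cite{jG07}. Knese \cite{gK13} worked
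directly with the Poisson kernel and obtained small explicit
constants. His tools are Green's theorem, the Hardy-Stein identities,
Uchiyama's lemma, and an $H^1$-$BMOA$ duality estimate. For real
functions on an interval, Slavin and Vasyunin \cite{SV12} found the
sharp moment bounds by constructing Bellman functions. Slavin and
Zatitskii \cite{SZ19} used It\^o's formula to transfer bounds of this
kind to Poisson averages on a half-space.

The proof given here needs none of these tools, and it never computes
a derivative. We take the harmonic extension of a truncated square of
a real function $u$ and apply the maximum principle on a set of the
form $\{u<c\}$. On the part of the boundary lying on $\T$, the required
bound comes from the truncation. On the part lying in $\D$, it is the
definition of the Garsia norm. The result is an inequality with one
parameter $t\geq 0$ (Lemma \ref{lem:main}). Setting $t=0$ compares the
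norms, and integrating in $t$ gives John-Nirenberg.

What is new is the argument, since our constants for real functions are
those known on an interval from \cite[Theorems 2.2 and 2.5]{SV12}. The
argument also has identifiable relatives. The maximum principle on
$\{u<c\}$ is the analytic counterpart of stopping a continuous
martingale at the level $c$, a standard device for martingale BMO
\cite{nK94}. Our choice of $c$ corresponds to the tangent lines in the
Bellman foliations of \cite{SV12}. Integrating over the level to obtain
moments is familiar from the Garsia-Neveu lemma; see \cite{aG73}.

\section{Main Results}

As in \cite{gK13}, $BMO$ consists of the real functions in $L^2(\T)$
with finite Garsia norm, and $BMOA$ consists of the functions in the
Hardy space $H^2$ with finite Garsia norm.

\begin{theorem} \label{thm:analytic}
Every $F\in BMOA$ satisfies
\[
\|F\|_{BMO_1}\leq \|F\|_{BMO_2}\leq 2\sqrt{2}\,\|F\|_{BMO_1}.
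\]
\end{theorem}

\begin{theorem} \label{thm:real}
Let $u\in L^1(\T)$ be real with $\|u\|_{BMO_1}<\infty$. Then $u\in BMO$
and
\[
\|u\|_{BMO_1}\leq \|u\|_{BMO_2}\leq 2\|u\|_{BMO_1}.
\]
\end{theorem}

The corresponding constants in \cite[Theorems 2.1 and 2.2]{gK13} are
$2\sqrt{e}$ and $21$. The third result is the strong John-Nirenberg
inequality, in a real and an analytic form.

\begin{theorem} \label{thm:jn}
Let $z\in\D$ and $\epsilon\geq 0$. If $u\in BMO$ and
$\epsilon\|u\|_{BMO_2}<1$, then
\begin{equation} \label{eq:jnreal}
\int_\T e^{\epsilon|u-u(z)|}P_z\,ds \leq
\frac{1}{1-\epsilon\|u\|_{BMO_2}}.
\end{equation}
If $F\in BMOA$ and $\epsilon\sqrt{2/3}\,\|F\|_{BMO_2}<1$, then
\begin{equation} \label{eq:jnanalytic}
\int_\T e^{\epsilon|F-F(z)|}P_z\,ds <
\frac{3}{1-\epsilon\sqrt{2/3}\,\|F\|_{BMO_2}}.
\end{equation}
\end{theorem}

Since $e>8/3$, we have $\sqrt{2/3}<\sqrt{e}/2$. Also
$1-x\geq(1-x)^{3/2}$ for $0\leq x<1$. Therefore \eqref{eq:jnanalytic}
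implies
\[
\int_\T e^{\epsilon|F-F(z)|}P_z\,ds <
\frac{3}{\bigl(1-\frac{\epsilon\sqrt{e}}{2}\|F\|_{BMO_2}\bigr)^{3/2}},
\qquad 0\leq \epsilon<\frac{2}{\sqrt{e}\,\|F\|_{BMO_2}},
\]
which is \cite[Theorem 2.3]{gK13}. The duality estimate that serves as
an intermediate step in \cite{gK13} is neither used nor reproved here.

\section{The maximum principle, dilations, and real parts}

We use the maximum principle in the following form. If
$\Omega\subset\C$ is bounded and open, and a real function $h$ is
continuous on $\overline{\Omega}$ and harmonic in $\Omega$, then
$h\leq\max_{\partial\Omega}h$ in $\Omega$. No connectedness or boundary
regularity is required.

Recall that the harmonic extension of a continuous function on $\T$ is
continuous on $\cD$. Recall also that for $u\in L^j(\T)$, $j=1,2$, the
dilations $u_r(\zeta)=u(r\zeta)$ converge to $u$ in $L^j(\T)$ as
$r\nearrow1$. Each dilation is an average of rotations of $u$, namely
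$u_r(\zeta)=\int_\T u(\eta\zeta)P_r(\eta)\,ds(\eta)$. Both norms are
rotation invariant, so Minkowski's integral inequality gives
\begin{equation} \label{eq:dilate}
\|u_r\|_{BMO_j}\leq\|u\|_{BMO_j}, \qquad j=1,2.
\end{equation}

Finally, let $F\in H^2$, $|\alpha|=1$, and $G=\alpha(F-F(z))$. Then
$G^2\in H^1$, so $\int_\T G^2P_z\,ds=G(z)^2=0$. Integrating the identity
$2(\re G)^2=|G|^2+\re(G^2)$ against $P_z\,ds$ and taking the supremum
over $z$, we obtain the standard formula
\begin{equation} \label{eq:realpart}
\|F\|_{BMO_2}=\sqrt{2}\,\|\re(\alpha F)\|_{BMO_2}.
\end{equation}

\section{The truncation lemma}

Write $x_+=\max(x,0)$.

\begin{lemma} \label{lem:main}
Let $u\in BMO$ with $\|u\|_{BMO_2}\leq N$, let $z\in\D$, and put
$v=|u-u(z)|$. Then for every $t\geq0$,
\begin{equation} \label{eq:main}
\int_\T (v-t)_+^2P_z\,ds\leq 2N\int_\T (v-t)_+P_z\,ds.
\end{equation}
\end{lemma}

\begin{proof}
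If $N=0$ then $u$ is constant, so let $N>0$. By \eqref{eq:dilate} and
the $L^2$ convergence of $u_r$ to $u$, we may assume that $u$ is
continuous on $\cD$. Subtracting a constant, we may assume $u(z)=0$.

Let $h$ be the harmonic extension of the function $((u-t)_+-N)^2$ on
$\T$, and let
\[
\Omega=\{a\in\D: u(a)<t+N\}.
\]
This open set contains $z$. We claim that $h(a)\leq N^2$ for all
$a\in\partial\Omega$. If $a\in\T$, then $0\leq(u(a)-t)_+\leq N$ and the
claim is clear. If $a\in\D$, then $u(a)=t+N$. Since
$(x_+-N)^2\leq(x-N)^2$ for all real $x$,
\[
h(a)\leq\int_\T(u-t-N)^2P_a\,ds=\int_\T(u-u(a))^2P_a\,ds\leq N^2.
\]

The maximum principle now gives $h(z)\leq N^2$. When the square is
expanded, this reads
\[
\int_\T(u-t)_+^2P_z\,ds\leq2N\int_\T(u-t)_+P_z\,ds.
\]
Adding the same inequality for $-u$ gives \eqref{eq:main}.
\end{proof}

\section{Theorems \ref{thm:analytic} and \ref{thm:real}: the norm comparisons}

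In both theorems the left inequality is Cauchy-Schwarz.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose first that $u\in BMO$. Lemma \ref{lem:main} with $t=0$ says
\[
\int_\T|u-u(z)|^2P_z\,ds\leq2\|u\|_{BMO_2}\int_\T|u-u(z)|P_z\,ds,
\]
and the supremum over $z$ gives $\|u\|_{BMO_2}\leq2\|u\|_{BMO_1}$.

In general, apply this to the bounded functions $u_r$. By
\eqref{eq:dilate}, $\|u_r\|_{BMO_2}\leq2\|u\|_{BMO_1}$. Now let
$r\nearrow1$ along a sequence for which $u_r\to u$ almost everywhere,
and use Fatou's lemma for each fixed $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By \eqref{eq:realpart} and Theorem \ref{thm:real},
\[
\|F\|_{BMO_2}\leq2\sqrt2\,\|\re F\|_{BMO_1}\leq2\sqrt2\,\|F\|_{BMO_1}.
\qedhere
\]
\end{proof}

\section{Theorem \ref{thm:jn}: the strong John-Nirenberg inequality}

\begin{lemma} \label{lem:moments}
For $u\in BMO$, $z\in\D$, and every integer $k\geq1$,
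\[
\int_\T|u-u(z)|^kP_z\,ds\leq k!\,\|u\|_{BMO_2}^k.
\]
\end{lemma}

\begin{proof}
Call the left side $m_k$ and put $N=\|u\|_{BMO_2}$. We have
$m_2\leq N^2$ by definition, and hence $m_1\leq N$. For $k\geq2$,
multiply \eqref{eq:main} by $k(k-1)t^{k-2}$ and integrate over $t>0$.
Since
\[
\int_0^v(v-t)^2k(k-1)t^{k-2}dt=\frac{2v^{k+1}}{k+1},
\qquad
\int_0^v(v-t)k(k-1)t^{k-2}dt=v^k,
\]
Tonelli's theorem gives $m_{k+1}\leq(k+1)Nm_k$. The lemma follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jn}]
Expanding the exponential and using Lemma \ref{lem:moments}, we get
\[
\int_\T e^{\epsilon|u-u(z)|}P_z\,ds\leq
\sum_{k\geq0}\bigl(\epsilon\|u\|_{BMO_2}\bigr)^k,
\]
which is \eqref{eq:jnreal}.

For \eqref{eq:jnanalytic}, let $\omega=e^{i\pi/3}$. If $w\neq0$, one of
the six numbers $\pm w$, $\pm\omega w$, $\pm\omega^2w$ has argument in
$[-\pi/6,\pi/6]$. Thus for all $w\in\C$,
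\[
|w|\leq\frac{2}{\sqrt3}\max_{j=0,1,2}|\re(\omega^jw)|.
\]
Put $u_j=\re(\omega^jF)$ and $\delta=2\epsilon/\sqrt3$. Then, almost
everywhere on $\T$,
\[
e^{\epsilon|F-F(z)|}<\sum_{j=0}^2e^{\delta|u_j-u_j(z)|}.
\]
By \eqref{eq:realpart},
$\delta\|u_j\|_{BMO_2}=\epsilon\sqrt{2/3}\,\|F\|_{BMO_2}<1$.
Integrating against $P_z\,ds$ and applying \eqref{eq:jnreal} to each of
the three terms proves \eqref{eq:jnanalytic}.
\end{proof}

\begin{remark}
With $n\geq2$ directions and $\omega=e^{i\pi/n}$, the same proof gives
\eqref{eq:jnanalytic} with $n$ in the numerator and
$1/(\sqrt2\cos\frac{\pi}{2n})$ in place of $\sqrt{2/3}$. The integral in
\eqref{eq:jnanalytic} is therefore bounded uniformly in $z$ whenever
$\epsilon\|F\|_{BMO_2}<\sqrt2$.
\end{remark}

\end{document}
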